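# Ergodic commutants give extreme sofic representations: a proof by averaging and pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Păunescu proved that a sofic representation whose commutant acts ergodically on the Loeb space is an extreme point of $\mathrm{Sof}(G,P^\omega)$. We give a one-page proof from the definitions: average one function over the commutant, then write down the conjugating bijection. The proof needs only that the group and its commutant together act ergodically. In a separate section we show that this weaker condition is also necessary.

## 1. Introduction

Fix a countable group $G=\{g_1,g_2,\dots\}$ and a free ultrafilter $\omega$ on $\mathbb N$. Following Brown [Br], Păunescu [P1] put a convex structure on the space $\mathrm{Sof}(G,P^\omega)$ of sofic representations of $G$, taken up to amplification and conjugacy. His main result is the following.

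**Theorem** ([P1, Theorem 2.10]). *If the commutant of a sofic representation acts ergodically on the Loeb space, then its class is an extreme point of $\mathrm{Sof}(G,P^\omega)$.*

### Previous work

The proof in [P1] has three parts.

1. Ergodicity passes to amplifications (Proposition 2.8). This rests on a combinatorial lemma about majority sets (Lemma 2.7).
2. A maximal family of partial conjugacies between two summands exhausts both of them.
3. Countably many partial conjugacies can be glued into an ultraproduct of permutations (Lemma 1.6).

The only other proof of this kind of statement that I know is in [P2]. There Păunescu replaces symmetric groups by the full group of the hyperfinite equivalence relation, which absorbs amplifications. He shows that a class is extreme if and only if the commutant in that larger setting is ergodic on the $G$-invariant sets [P2, Theorem 4.8]. Parts 2 and 3 remain (Proposition 4.6 and Lemma 4.5 there), and part 1 is still needed to recover the theorem above.

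Arzhantseva and Păunescu proved that expander representations are extreme, and remarked that ergodicity of $G$ itself suffices [AP, Proposition 3.13 and the following remark]. They also constructed extreme representations with trivial commutant [AP, Corollary 3.15]. So the literal converse of the theorem is false.

### What is new

Consider the following condition on a sofic representation. It holds if the commutant is ergodic, and also if $G$ is ergodic.

> **(E)** Every Loeb measurable set that is invariant under both $G$ and the commutant has measure $0$ or $1$.

**Theorem 1.** *If a sofic representation satisfies (E), then its class is an extreme point of $\mathrm{Sof}(G,P^\omega)$.*

This contains Păunescu's theorem. The main contribution of this note is the proof, which uses none of parts 1–3 and no result from the papers above. Ergodicity is applied once, to one function on the original Loeb space. The rest is counting in finite sets. The only tools are that a nonempty closed convex set in a Hilbert space has a unique element of least norm, and that variances of independent random variables add.

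The idea is to use the freedom to amplify. To compare two invariant sets $Y$ and $T$ of the same size, it is enough to match $N$ copies of $Y$ with $N$ copies of $T$. We translate the copies so that most points are covered about equally often by the two families. Then we pair off the copies lying over each point.

Section 4, which is not needed for Theorem 1, shows that (E) cannot be weakened.

**Theorem 2.** *If the class of a sofic representation is extreme, then the representation satisfies (E).*

Unlike [P2, Theorem 4.8], this concerns the commutant of the given representation, with no amplification. The introduction of [P2] names the descent from amplifications as an obstacle to such a statement. To my knowledge Theorem 2 is new.

The least-norm argument below is the classical proof of the mean ergodic theorem [AB]. Comparing a summand with a union of whole copies of the representation is an idea from [P2]. Fibre averages of invariant sets appear in [MP, §1.2].

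## 2. Definitions

We restate the definitions of [P1] with finite sets in place of matrices. Write $[r]=\{1,\dots,r\}$.

Finite sets, and maps between them, depend on an index $k$ that we usually suppress. The symbol $\lim$ means $\lim_{k\to\omega}$. A statement holds for *almost all* $x\in X$ if the proportion of $x\in X_k$ for which it fails has limit $0$.

**Representations.** A *sofic representation* $X$ is a sequence of finite sets with $|X_k|\to\infty$, together with a permutation $x\mapsto gx$ for each $g\in G$. For each $g,g'$ we require $(gg')x=g(g'x)$ for almost all $x$. For each $g\ne1$ we require $gx\neq x$ for almost all $x$. An *amplification* of $X$ is $X\times[r]$ with $g(x,t)=(gx,t)$, where $r=r_k$ is any sequence of positive integers.

**Equivalence.** A bijection $b:X\to Y$ is *equivariant* if, for each $g$, we have $b(gx)=gb(x)$ for almost all $x$. Equivalently, $\lim\operatorname{def}(b)=0$, where
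$$
\operatorname{def}(b)=\sum_n2^{-n}\,\frac{|\{x\in X: b(g_nx)\ne g_nb(x)\}|}{|X|}.
$$
We write $[X]=[Y]$ if there is an equivariant bijection between amplifications of $X$ and $Y$. These classes form $\mathrm{Sof}(G,P^\omega)$.

**Convexity.** By definition $\lambda[Y]+(1-\lambda)[Z]=[Y\sqcup Z]$, where $Y$ and $Z$ are first amplified so that $\lim |Y|/|Y\sqcup Z|=\lambda$. The class $[X]$ is *extreme* if $[X]=\lambda[Y]+(1-\lambda)[Z]$ with $0<\lambda<1$ forces $[Y]=[Z]=[X]$.

**Loeb space and commutant.** The *Loeb space* $(X_\omega,\mu)$ is the ultraproduct of the sets $X_k$ with their uniform probability measures. Up to null sets, its measurable sets are given by sequences $A_k\subset X_k$. A uniformly bounded sequence of functions $f:X\to\mathbb R$ defines an element of $L^2(X_\omega)$ of norm $\lim\|f\|$, where $\|f\|^2=|X|^{-1}\sum_xf(x)^2$.

The *commutant* $C$ is the group of equivariant permutations of $X$. Both $G$ and $C$ act on $X_\omega$ preserving $\mu$. Invariance is always meant up to null sets. Taking level sets, (E) says that every function invariant under both $G$ and $C$ is constant.

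## 3. Proof of Theorem 1

Let $X$ satisfy (E), and let $[X]=\lambda[Y]+(1-\lambda)[Z]$ with $0<\lambda<1$. By symmetry it suffices to show that $[Y]=[X]$.

After amplifying $Y$ and $Z$, the definitions give an equivariant bijection from $Y\sqcup Z$ onto an amplification $W=X\times[r]$, with $\lim|Y|/|W|=\lambda$. Amplifying both sides by $|X|$, we may assume that $|Y|=s|X|$ for an integer $s=s_k$.

Identify $Y\sqcup Z$ with $W$. The two actions of each $g$ agree at almost all points, so we need not distinguish them. Now $Y$ and $T=X\times[s]$ are $G$-invariant subsets of $W$ of the same size. Since $[T]=[X]$, we must show that $[Y]=[T]$.

Put $\sigma=1_Y-1_T$ and fix $\varepsilon>0$.

**Step 1: averaging.** *There are an integer $N$, independent of $k$, and equivariant permutations $v_1,\dots,v_N$ of $W$ such that $h=\frac1N\sum_i\sigma\circ v_i$ satisfies $\lim\|h\|\le2\varepsilon$.*

The function $f(x)=\frac1r\sum_t\sigma(x,t)$ is $G$-invariant and has integral $0$. The same therefore holds for every element of the closed convex hull of $\{f\circ u:u\in C\}$ in $L^2(X_\omega)$. The unique element of least norm in this hull is also $C$-invariant, so it is $0$ by (E). Hence there are $u_1,\dots,u_N\in C$, with repetitions allowed, such that
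$$
\lim\Big\|\frac1N\sum_if\circ u_i\Big\|\le\varepsilon .
$$
Repeating the list, we may assume that $1/N\le\varepsilon^2$.

Let $v_i(x,t)=(u_ix,\ t+t_i \bmod r)$. These permutations are equivariant for every choice of shifts $t_i$. Choose the shifts independently and uniformly at random. For fixed $(x,t)$, the variables $\sigma(v_i(x,t))$ are then independent, with means $f(u_ix)$ and variances at most $1$. Thus
$$
\mathbb E\,\|h\|^2\le\Big\|\frac1N\sum_if\circ u_i\Big\|^2+\frac1N .
$$
For each $k$, fix shifts for which $\|h\|^2$ is at most its expectation. This proves the claim.

**Step 2: pairing.** *There is a bijection $b:Y\times[N]\to T\times[N]$ with $\lim\operatorname{def}(b)\le2\varepsilon/\lambda$.*

For $w\in W$ let
$$
I(w)=\{i:v_iw\in Y\},\qquad J(w)=\{j:v_jw\in T\}.
$$
Each point of $Y\times[N]$ is uniquely of the form $(v_iw,i)$ with $i\in I(w)$, and likewise for $T$ and $J$. Whenever $i$ is the $m$-th smallest element of $I(w)$ and $j$ is the $m$-th smallest element of $J(w)$, set
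$$
b(v_iw,i)=(v_jw,j).
$$
This defines a partial bijection. Extend it arbitrarily to a bijection.

Since $|I(w)|-|J(w)|=Nh(w)$, the rule leaves at most $N\sum_w|h(w)|\le N|W|\,\|h\|$ points of $Y\times[N]$ unpaired. In the limit, their proportion is at most $2\varepsilon/\lambda$.

Fix $g\in G$. The $v_i$ are equivariant, $Y$ and $T$ are invariant, and $N$ does not depend on $k$. So almost all $w$ satisfy
$$
v_igw=gv_iw\ \text{ for all } i,\qquad I(gw)=I(w),\qquad J(gw)=J(w).
$$
For such $w$, the same indices are paired at $w$ and at $gw$. If $i$ is paired with $j$, then
$$
b(gv_iw,i)=b(v_igw,i)=(v_jgw,j)=(gv_jw,j)=g\,b(v_iw,i).
$$
Thus $b$ commutes with $g$ at almost all paired points, which proves the claim.

**Conclusion.** For each $k$, let $\delta_k$ be the infimum of $\operatorname{def}(b)$ over all $N$ and all bijections $b:Y_k\times[N]\to T_k\times[N]$. Since $\varepsilon$ was arbitrary, Step 2 gives $\lim\delta_k=0$. For each $k$, choose $N_k$ and $b_k$ with $\operatorname{def}(b_k)\le\delta_k+1/k$. This is an equivariant bijection between amplifications of $Y$ and $T$. Hence $[Y]=[T]=[X]$. $\qquad\blacksquare$

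## 4. Proof of Theorem 2

Let $[X]$ be extreme, and let $A\subset X$ be $G$-invariant with $0<\mu(A)<1$. Put $B=X\setminus A$. We construct $u\in C$ that moves a subset of $A$ of positive measure into $B$. Then $A$ is not $C$-invariant, which proves (E).

We may assume that $|A|,|B|\ge c|X|$ for some $c>0$ and all large $k$. After changing each $g$ on a null set, we may also assume that it preserves $A$ and $B$ exactly. Then $A$ and $B$ are sofic representations and $[X]=\mu(A)[A]+\mu(B)[B]$. By extremality there is an equivariant bijection
$$
b:A\times[r]\to B\times[s].
$$

**A coloured graph.** Form a bipartite multigraph on $X$ with edge set $L=A\times[r]$. If $b(x,i)=(y,j)$, the edge $(x,i)$ joins $x$ to $y$ and has *colour* $(i,j)$. Distinct edges with a common endpoint have different colours. All degrees are at most $D=\max(r,s)$. Since $|L|=r|A|=s|B|$, we have $cD|X|\le|L|\le D|X|$.

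Each $g$ permutes $L$. Call an edge $e$ *$g$-good* if $b(ge)=gb(e)$, and *$g$-bad* otherwise. If a $g$-good edge $e$ joins $x$ to $y$, then $ge$ joins $gx$ to $gy$ and has the same colour as $e$.

**A random matching.** We use the standard device of sampling sparsely and discarding collisions. Select each colour independently with probability $p=1/(4D)$, and call an edge *selected* if its colour is. Let $M$ be the set of selected edges that meet no other selected edge. It is a matching. Each edge lies in $M$ with probability at least $p(1-2Dp)=p/2$, so
$$
\mathbb E|M|\ge c|X|/8 .
$$

Let $H_g$ be the set of $g$-bad edges $e$ such that $e$ or $ge$ is selected, and put $H=\sum_n2^{-n}|H_{g_n}|$. Then
$$
\mathbb E H\le 2p|L|\operatorname{def}(b)\le|X|\operatorname{def}(b).
$$
Let $\eta=\sqrt{\operatorname{def}(b)}+1/k$, so that $\lim\eta=0$. For each $k$, the two estimates allow us to fix a selection with
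$$
|M|-H/\eta\ge(c/8-\eta)|X|.
$$
Whenever $\eta\le c/8$, this gives $H\le\eta|M|\le\eta|X|$. Consequently
$$
\lim|M|/|X|\ge c/8,\qquad \lim|H_g|/|X|=0\quad\text{for every } g. \tag{$*$}
$$

**The matching is almost invariant.** Fix $g$. We claim that all but at most $3|H_g|$ edges $e\in M$ are $g$-good and satisfy $ge\in M$.

The $g$-bad edges of $M$ lie in $H_g$. Suppose that $e\in M$ is $g$-good but $ge\notin M$. Since $ge$ is selected, it meets another selected edge, which we write as $ge'$. If $e'$ were $g$-good, it would be selected and would meet $e$, contradicting $e\in M$. So $e'\in H_g$. A given $e'$ arises from at most two edges $e$, because $M$ is a matching and $g$ maps an endpoint of $e$ to an endpoint of $ge'$. This proves the claim.

**The element of the commutant.** Let $U$ be the set of endpoints of edges in $M$. Let $u$ exchange the two endpoints of each edge in $M$ and fix $X\setminus U$.

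By the claim, all but at most $6|H_g|$ points $x\in U$ satisfy $gx\in U$ and $ugx=gux$. Since $g$ is a permutation, it also sends at most $6|H_g|$ points of $X\setminus U$ into $U$. At the other points of $X\setminus U$ we have $ugx=gx=gux$.

By $(*)$, it follows that $u\in C$ and that $u$ moves a subset of $A$ of measure at least $c/8$ into $B$. $\qquad\blacksquare$

## References

Statement numbers refer to the arXiv versions.

[AB] L. Alaoglu and G. Birkhoff, *General ergodic theorems*, Ann. of Math. 41 (1940), 293–309.

[AP] G. Arzhantseva and L. Păunescu, *Constraint metric approximations and equations in groups*, arXiv:1708.00691.

[Br] N. P. Brown, *Topological dynamical systems associated to $\mathrm{II}_1$-factors*, Adv. Math. 227 (2011), 1665–1699.

[MP] R. B. Munteanu and L. Păunescu, *On the Krein–Milman theorem for the space of sofic representations*, Groups Geom. Dyn. 20 (2026), 381–401; arXiv:2107.01236.

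[P1] L. Păunescu, *A convex structure on sofic embeddings*, arXiv:1112.2195.

[P2] L. Păunescu, *Convex structures revisited*, arXiv:1402.5688.
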